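# Asymptotic Equivalence and Efficiency for Rough Volatility Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a price observed at high frequency whose log-variance is a fractional Brownian motion with unknown Hurst index $H$ and unknown scale. We prove that this experiment is asymptotically equivalent, in Le Cam's sense, to observing the fractional Brownian motion in Gaussian white noise. The equivalence is global and holds for every $H\in(0,1)$, although for $H\le\frac12$ the paths are too rough for the nonparametric equivalence theorems. The optimal rates of estimation in this model were known. We obtain local asymptotic normality, the optimal asymptotic variance in closed form, and estimators attaining it. The proof couples the two likelihood processes by means of an exact identity for the score.

## 1 Introduction

Le Cam's distance $\Delta$ allows risk bounds to be carried from a Gaussian experiment to a less tractable one. Brown and Low [3] and Nussbaum [17] developed this approach for regression and density estimation, Grama and Nussbaum [11] for nonparametric generalized linear models, and Reiß [19] for volatility under microstructure noise.

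One case treated in [11] is that of independent centered normal variables with variances $g(i/n)$. These are asymptotically equivalent to $\log g$ in white noise of level $\sqrt{2/n}$, provided $g$ is bounded away from $0$ and $\infty$ and is Hölder with exponent above $\frac12$. Equivalence theorems of this type are known to fail at exponent $\frac12$ [4]. This excludes the volatility paths used in finance. Paths driven by Brownian motion just miss the condition, and Gatheral, Jaisson and Rosenbaum [8] report exponents near $0.1$.

We show that the Gaussian approximation survives when the path is random and the unknown is its law. We observe $S_{i/n}$, $i=1,\dots,n$, where
$$S_t=\int_0^t e^{X_s/2}\,dB_s,\qquad X_t=\eta W^H_t. \tag{1.1}$$
Here $W^H$ is a fractional Brownian motion independent of the Brownian motion $B$, and $\theta=(H,\eta)$ is unknown. Our main result is that this experiment is asymptotically equivalent to
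$$dZ_t=X_t\,dt+\sqrt{2/n}\;dW_t,\qquad t\in[0,1], \tag{1.2}$$
with $W$ a Wiener process independent of $X$. Three lines of earlier work lead to this question.

**[A] Rates.** Optimal rates in stochastic volatility models were found by Hoffmann [12] for Brownian drivers, and by Gloter and Hoffmann [9] and Rosenbaum [20] for $H>\frac12$. Chong, Hoffmann, Liu, Rosenbaum and Szymanski [5] proved that $n^{-1/(4H+2)}$ is the minimax rate for $H$ in (1.1), including the rough case. In [6] they obtained a central limit theorem for an estimator with this rate. To our knowledge, neither local asymptotic normality nor the optimal constant has been established for (1.1). We settle both.

**[B] Gaussian substitutes.** Efficiency theory is available for Gaussian data. See Brouste and Fukasawa [2] for the noiseless case, and Gloter and Jacod [10], Sabel and Schmidt-Hieber [21] and Szymanski and Takabatake [22] for additive Gaussian noise. A Gaussian quasi-likelihood for volatility is used in [7]. Our theorem identifies a Gaussian model that has exactly the asymptotic information of the prices.

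**[C] Smoothness.** The threshold $\frac12$ concerns inference on the path. For inference on $(H,\eta)$ there turns out to be no threshold.

We take the plan of the proof from [11]: stabilize the variance by a logarithm, put the two likelihood processes on one probability space, and globalize with a preliminary estimator. In [11] the log-likelihood is linear in the data, so a coupling of partial sums couples the likelihoods. Here the likelihood is an integral over the hidden path, and the new step is an identity for its derivative (Lemma 5.2). Up to a negligible term, the score is the conditional expectation of the Gaussian score evaluated at "path plus linearized noise". That argument is the working response familiar from [1]. The resulting quadratic form is close to a function of block log-variances, which we couple with (1.2) block by block.

As in [5], the model has no leverage effect, and we do not treat microstructure noise. Our efficient estimator uses the exact score, and we make no claim about its computational cost.

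## 2 Background

### 2.1 Gaussian processes

Put $\gamma=2H+1$, $c_H=\Gamma(2H+1)\sin\pi H$ and $\hat\mu(\lambda)=\int e^{i\lambda u}\mu(du)$. For a finite signed measure $\mu$ with compact support,
$$\operatorname{Var}\int W^H d\mu=\frac{c_H}{2\pi}\int|\hat\mu(\lambda)-\hat\mu(0)|^2|\lambda|^{-\gamma}d\lambda. \tag{2.1}$$

Let $x$ be a centered continuous Gaussian process on a compact interval. Suppose its covariance kernel $\Sigma$ is continuously differentiable in a parameter, in the uniform norm, with derivative $\dot\Sigma$. Let $F$ be a bounded functional with two bounded continuous derivatives, viewed as measures. Price's formula [18] and Gaussian integration by parts state that
$$(EF(x))^{\boldsymbol\cdot}=\tfrac12E\langle F''(x),\dot\Sigma\rangle,\qquad E\,x(u)F(x)=E\langle F'(x),\Sigma(u,\cdot)\rangle. \tag{2.2}$$
They follow from their finite-dimensional versions by piecewise linear interpolation of $x$.

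We also use the Gaussian Poincaré inequality [16]. If $\varepsilon$ is a standard normal vector independent of $x$, then for $F$ in the Gaussian Sobolev space,
$$\operatorname{Var}F(x,\varepsilon)\le E\langle\nabla_xF,\Sigma\nabla_xF\rangle+E|\nabla_\varepsilon F|^2. \tag{2.3}$$

### 2.2 Statistical equivalence

Let $\mathcal E=\{P_\theta\}$ and $\mathcal G=\{P'_\theta\}$ be experiments on Polish spaces. The deficiency $\delta(\mathcal E,\mathcal G)$ is the infimum of $\sup_\theta\|\mathsf MP_\theta-P'_\theta\|$ over Markov kernels $\mathsf M$, and $\Delta$ is the larger of the two deficiencies. Suppose each experiment is dominated by its member with index $\theta_0$, and the two likelihood processes $\Lambda,\Lambda'$ are realized on one probability space. Then (see [17], Proposition 2.2)
$$\Delta(\mathcal E,\mathcal G)\le\sup_\theta E|\Lambda(\theta)-\Lambda'(\theta)|. \tag{2.4}$$

## 3 Main results

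### 3.1 Notation

Let $\Theta\subset(0,1)\times(0,\infty)$ be compact. Let $\mathcal E_n$ be the experiment generated under (1.1) by $Y_i=\sqrt n\,(S_{i/n}-S_{(i-1)/n})$, $i\le n$, with $\theta\in\Theta$. Let $\mathcal G_n$ be the experiment generated by (1.2).

Signal and noise in (1.2) have equal spectral density at the frequency
$$K_n(\theta)=\left(n\eta^2c_H/2\right)^{1/(2H+1)}.$$
We use the coordinates $\omega(\theta)=(H,\log K_n(\theta))$. Local alternatives $\theta[h]$, $h\in\mathbb R^2$, are defined by
$$\omega(\theta[h])=\omega(\theta)+h/\sqrt{K_n(\theta)}.$$
In either experiment, $\Lambda_n(h)$ denotes the likelihood ratio of $\theta[h]$ to $\theta$, and $D_n=\nabla\log\Lambda_n(0)$ is the normalized score. Superscripts $\mathcal E,\mathcal G$ distinguish the experiments. Define the positive definite matrix
$$J(H)=\frac1{4\pi}\int_{\mathbb R}\frac1{(1+|\lambda|^\gamma)^2}\begin{pmatrix}4\log^2|\lambda|&-2\gamma\log|\lambda|\\-2\gamma\log|\lambda|&\gamma^2\end{pmatrix}d\lambda.$$

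### 3.2 Local experiments

**Theorem 3.1.** *Let $\theta_n=(H_n,\eta_n)\in\Theta$ with $H_n\to H$. The observations of $\mathcal E_n$ and $\mathcal G_n$ under $\theta_n$ can be constructed on one probability space so that the following hold.*

*(a) $E|D_n^{\mathcal E}-D_n^{\mathcal G}|^2\to0$, and both scores converge in law to $N(0,J(H))$.*

*(b) In both experiments, for every bounded sequence $h_n$,*
$$\log\Lambda_n(h_n)=h_n^\top D_n-\tfrac12h_n^\top J(H)h_n+o_P(1).$$

*(c) For every $M$, $\ \sup_{|h|\le M}E|\Lambda_n^{\mathcal E}(h)-\Lambda_n^{\mathcal G}(h)|\to0$.*

By (2.4) and compactness, the two local experiments indexed by $\{\theta[h]:|h|\le M\}$ are asymptotically equivalent, uniformly in $\theta\in\Theta$.

### 3.3 Global experiments

**Theorem 3.2.** $\Delta(\mathcal E_n,\mathcal G_n)\to0$.

Let $v(H)$ be the upper left entry of $J(H)^{-1}$.

**Theorem 3.3.** *(a) Let $w$ be a bounded continuous nondecreasing function on $[0,\infty)$. For every $\theta$ and all estimators $\hat H_n$ based on $Y_1,\dots,Y_n$,*
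$$\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|h|\le M}E_{\theta[h]}\,w\Big(\sqrt{K_n(\theta)}\,\big|\hat H_n-H(\theta[h])\big|\Big)\ge Ew\big(|N(0,v(H))|\big).$$

*(b) There are estimators $\hat\omega_n$ in $\mathcal E_n$ such that, under every sequence $\theta_n\in\Theta$ with $H_n\to H$,*
$$\sqrt{K_n(\theta_n)}\,\big(\hat\omega_n-\omega(\theta_n)\big)\Rightarrow N(0,J(H)^{-1}).$$
*In particular, the bound in (a) is attained at interior points of $\Theta$.*

## 4 Examples and applications

### 4.1 Unknown Hurst index

Put $u=1/(2H+1)$. The beta integral gives
$$\phi(s)=\int_0^\infty\frac{\lambda^{s-1}d\lambda}{(1+\lambda^\gamma)^2}=\frac{\pi u(1-us)}{\sin\pi us}.$$
Since $1/v=J_{11}-J_{12}^2/J_{22}=\frac2\pi\phi(1)(\log\phi)''(1)$, we obtain
$$\frac1{v(H)}=\frac{2u^3(1-u)}{\sin\pi u}\left(\frac{\pi^2}{\sin^2\pi u}-\frac1{(1-u)^2}\right).$$
For instance, $v(\frac12)=8/(\pi^2-4)$ and $v(0.1)\approx0.745$. Since $2\log\eta=\gamma\log K_n-\log(nc_H/2)$, the corresponding estimator of the scale satisfies
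$$\frac{\sqrt{K_n}}{\log K_n}\,(\log\hat\eta_n-\log\eta)\Rightarrow N(0,v(H)).$$

### 4.2 Volatility of volatility

If $H$ is known, only the second coordinate of $\omega$ varies. The information for $\log\eta$ is then asymptotic to $2K_nu(1-u)/\sin\pi u$. In the Brownian case $H=\frac12$, the optimal asymptotic variance of $n^{1/4}(\hat\eta_n^2-\eta^2)$ is therefore $8\sqrt2\,\eta^3$. This is the bound of [10] for additive Gaussian errors of variance $2$.

## 5 Local approximation

### 5.1 Rescaling and the basic estimate

Call a sequence $(\theta_n,K)$, with $K$ depending on $n$, *admissible* if $\theta_n$ stays in a compact subset of $(0,1)\times(0,\infty)$ and $\tau=\log(K_n(\theta_n)/K)$ is bounded. We work along an admissible sequence for which $(H,\tau)$ converges. Uniform statements then follow by taking subsequences.

Put $m=n/K$, $\kappa=\sqrt{2/m}$ and $x(u)=X(u/K)/\kappa$ for $0\le u\le K$. By (2.1), the covariance $\Sigma$ of $x$ satisfies
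$$\langle\mu,\Sigma\mu\rangle=\frac1{2\pi}\int|\hat\mu-\hat\mu(0)|^2f\,d\lambda,\qquad f(\lambda)=e^{\gamma\tau}|\lambda|^{-\gamma}.$$
Moreover $\kappa^2\asymp K^{-2H}$.

The Gaussian observation becomes $Z=x+\dot W$, with standard white noise on $[0,K]$. Put $V=I+\Sigma$ and $c=1+f$. For the prices, divide $[0,K]$ into $n$ cells $I_i$ of length $1/m$. Then
$$Y_i=e^{z_i/2}\varepsilon_i,\qquad z_i=\log\Big(m\int_{I_i}e^{\kappa x}\Big),$$
with $\varepsilon_i$ independent standard normal variables, independent of $x$.

A dot denotes the derivative with respect to $(H,\tau)$ in a fixed direction $e\in\mathbb R^2$, with $K$ held fixed. Let $s^{\mathcal E},s^{\mathcal G}$ be the corresponding scores, and put $d=\dot f/c\in L^2(\mathbb R)$. At $\tau=0$ we have $\frac1{4\pi}\int d^2=e^\top J(H)e$.

Group the cells into blocks $B_j$ of $b=\lfloor m^{3/4}\rfloor$ cells. The block length is $\beta=b/m\asymp\kappa^{1/2}$. Define the variance-stabilized observation
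$$L(u)=\kappa^{-1}\log\Big(b^{-1}\sum_{I_i\subset B_j}Y_i^2\Big),\qquad u\in B_j.$$

A *filter pair* consists of functions $\psi,\chi$ that are second derivatives of even real functions in $C_c^\infty(\mathbb R)$. Choose $A$ so that both are supported in $[1-A,A-1]$. Put $q=\hat\psi\hat\chi$ and
$$T(z)=\frac12\int_A^{K-A}(\psi*z)(\chi*z)\,du=\frac12\langle z,Q_0z\rangle.$$
The symmetric kernel $Q_0$ and its first derivatives are bounded. It vanishes at distance more than $2A$ from the diagonal and outside $[1,K-1]^2$, so an incomplete last block plays no role.

The functions $qc$ are dense among the even real functions in $L^2$. Indeed, it suffices to approximate an even $d_0\in C_c^\infty(\mathbb R\setminus\{0\})$. Write $d_0/c=(\lambda^2\hat u_1)(\lambda^2\hat u_2)$ with even Schwartz functions $u_1,u_2$, and approximate these by compactly supported functions in the Schwartz topology.

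In the asymptotic formulas below, integrals over $\lambda$ are evaluated at the limit of $(H,\tau)$. The $o(K)$ terms may depend on the filters.

**Proposition 5.1.** *For every filter pair:*

*(i) $\operatorname{Var}s^{\mathcal G}=\frac K{4\pi}\int d^2+o(K)$, $\ \operatorname{Var}T(Z)=O(K)$, and $\operatorname{Cov}(T(Z),s^{\mathcal G})=\frac K{4\pi}\int q\dot f+o(K)$.*

*(ii) Both $\operatorname{Var}(s^{\mathcal G}-T(Z))$ and $\operatorname{Var}(s^{\mathcal E}-T(L))$ are at most $CK\int(d-qc)^2+o(K)$, where $C$ does not depend on the filters.*

*(iii) There is a coupling, independent of the filters and of $e$, under which $\operatorname{Var}(T(L)-T(Z))=o(K)$.*

By (ii), (iii) and the density of the functions $qc$, this coupling satisfies
$$E(s^{\mathcal E}-s^{\mathcal G})^2=o(K). \tag{5.1}$$
The next three subsections prove the proposition.

### 5.2 The Gaussian experiment

Put $Q=V^{-1}\dot\Sigma V^{-1}$. For a symmetric kernel $U$ write
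$$\|U\|_*^2=\operatorname{tr}(UVUV)=\operatorname{tr}(U\Sigma U\Sigma)+2\operatorname{tr}(U\Sigma U)+\operatorname{tr}U^2.$$
The score $s^{\mathcal G}$ is the centered quadratic form $\frac12\langle Z,QZ\rangle$. Hence $\operatorname{Var}s^{\mathcal G}=\frac12\|Q\|_*^2$ and $\operatorname{Var}(s^{\mathcal G}-T(Z))=\frac12\|Q-Q_0\|_*^2$.

**Lemma 5.1.** *The kernel $Q$ is continuous, and*
$$\sup|Q|+\|V^{-1/2}\dot\Sigma V^{-1/2}\|_{\rm op}\le C\log K. \tag{5.2}$$
*Moreover,*
$$\|Q\|_*^2=\frac K{2\pi}\int d^2+o(K),\qquad\|Q-Q_0\|_*^2\le\frac K{2\pi}\int(d-qc)^2+o(K). \tag{5.3}$$

**Proof.** For a signed measure $\mu$ on $[0,K]$ we claim that
$$\int|\hat\mu-\hat\mu(0)|^2|\dot f|\le C\log K\,\langle\mu,\Sigma\mu\rangle+CK^{-1}\|\mu\|_{TV}^2. \tag{5.4}$$
On $K^{-p}\le|\lambda|\le K^p$ use $|\dot f|\le Cp\,f\log K$. Elsewhere use $|\hat\mu-\hat\mu(0)|\le\|\mu\|_{TV}\min(2,K|\lambda|)$. Since $\gamma$ stays in a compact subset of $(1,3)$, a large constant $p$ gives (5.4). The operator bound in (5.2) follows because $\|g\|_1^2\le K\|g\|^2$.

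Let $r_u=V^{-1}\Sigma(u,\cdot)$ and $\mu_u=\delta_u-r_u$. Then $Q(u,u')=\langle\mu_u,\dot\Sigma\mu_{u'}\rangle$, which is continuous. The quantity $\langle\mu_u,\Sigma\mu_u\rangle+\|r_u\|^2$ is the least mean square error in estimating $x(u)$ linearly from $Z$. It is bounded, as one sees by averaging $Z$ over a unit interval containing $u$. Thus $\|\mu_u\|_{TV}^2\le CK$. Now (5.4) and the Cauchy–Schwarz inequality give $\sup|Q|\le C\log K$.

We bound $\|Q\|_*$ from above by an estimate for a Christoffel function, in the spirit of [15]. Put $a=K/\log K$ and $D=\lceil10\log K\rceil$. Let $\mathcal N\subset L^2[0,K]$ consist of the functions orthogonal to all polynomials of degree less than $D$. Take a basis $(g_k)$, orthonormal for $\langle\cdot,V\cdot\rangle$, whose elements with $k>D$ span $\mathcal N$. Then
$$\|Q\|_*^2=\sum_{k,l}\langle g_k,\dot\Sigma g_l\rangle^2.$$
By (5.2), the terms with $\min(k,l)\le D$ contribute $O(\log^3K)$. The functions $\hat g_k$, $k>D$, are orthonormal in $L^2(c\,d\lambda/2\pi)$. Bessel's inequality therefore gives
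$$\|Q\|_*^2\le\frac1{2\pi}\int d^2\,c\,\mathsf k\,d\lambda+O(\log^3K),\qquad\mathsf k(\lambda)=\sum_{k>D}|\hat g_k(\lambda)|^2.$$
Here $\mathsf k(\lambda)$ is the supremum of $|\hat g(\lambda)|^2$ over complex $g\in\mathcal N$ with $\langle g,Vg\rangle\le1$.

For $|\lambda|<1/a$, Taylor's formula gives
$$|\hat g(\lambda)|\le\sqrt K\,(K|\lambda|)^D/D!\le K^{-12}(a|\lambda|)^D,$$
so this range contributes $o(1)$.

For $|\lambda|\ge1/a$, let $\varphi$ be the triangular probability density on $[0,a]$. The function with Fourier transform $\hat g(\cdot)\hat\varphi(\cdot-\lambda)$ is supported in an interval of length $K+a$. By Cauchy–Schwarz and Plancherel,
$$c(\lambda)|\hat g(\lambda)|^2\le(K+a)\sup_{\lambda'}|\hat\varphi(\lambda'-\lambda)|^2\frac{c(\lambda)}{c(\lambda')}\le(K+a)\Big(1+\frac C{a|\lambda|}\Big).$$
The last step uses $|\hat\varphi(y)|^2\le\min(1,C|ay|^{-4})$ and $c(\lambda)/c(\lambda')\le(1+|\lambda'-\lambda|/|\lambda|)^3$. Since $|d|\le C(1+|\log|\lambda||)$ near zero, we conclude that $\|Q\|_*^2\le\frac K{2\pi}\int d^2+o(K)$.

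On $[A,K-A]$ the processes $\psi*Z$ and $\chi*Z$ are jointly stationary. Their spectral densities are $\hat\psi^2c$ and $\hat\chi^2c$, and their cross-spectral density is $qc$. All three are bounded and decay rapidly. The Gaussian fourth moment formula and Plancherel's theorem give
$$\|Q_0\|_*^2=2\operatorname{Var}T(Z)=\frac K{2\pi}\int q^2c^2+o(K).$$
Also
$$\operatorname{tr}(QVQ_0V)=\operatorname{tr}(\dot\Sigma Q_0)=\frac K{2\pi}\int q\dot f+o(K).$$
Expanding $\|Q-Q_0\|_*^2$ yields the inequality in (5.3). Finally, $\|Q\|_*\ge\|Q_0\|_*-\|Q-Q_0\|_*$, and the density of the functions $qc$ gives the matching lower bound for $\|Q\|_*$. ∎

This proves (i) and the Gaussian half of (ii).

### 5.3 An identity for the score

Put $\zeta_i=(\varepsilon_i^2-1)/\sqrt2$. Let $w_i$ be the probability density on $I_i$ proportional to $e^{\kappa x}$. For a continuous symmetric kernel $U$ define
$$G(U)=\tfrac12\big(\langle x,Ux\rangle-\operatorname{tr}U\Sigma\big)+\frac1{\sqrt m}\sum_i\zeta_i\langle w_i,Ux\rangle+\frac1{2m}\sum_{i\ne i'}\zeta_i\zeta_{i'}\langle w_i,Uw_{i'}\rangle.$$

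**Lemma 5.2.** *We have $s^{\mathcal E}=E[G(Q)+G'\mid Y]$, where $E(G')^2=o(K)$. Moreover $EG(U)^2\le C\|U\|_*^2$ for every $U$.*

**Proof.** The density of $Y$ at $y$ is $p(y)=EF(x)$, where $F=e^\ell$ and
$$\ell(x)=-\tfrac12\sum_i\big(z_i+y_i^2e^{-z_i}\big)+\text{const}.$$
If no $y_i$ vanishes, $F$ has bounded derivatives of all orders in the variables $z_i$. Furthermore $z_i'=\kappa w_i$ and $z_i''=\kappa^2(\operatorname{diag}w_i-w_i\otimes w_i)$ are bounded measures. So (2.2) applies.

In Price's formula insert
$$\dot\Sigma=VQV=\Sigma Q\Sigma+\Sigma Q+Q\Sigma+Q.$$
Integration by parts gives
$$E\langle F'',\Sigma Q\Sigma\rangle=E\big[(\langle x,Qx\rangle-\operatorname{tr}Q\Sigma)F\big],\qquad E\langle F'',Q\Sigma\rangle=E\langle F',Qx\rangle.$$
Since $F'=F\ell'$ and $F''=F(\ell'\otimes\ell'+\ell'')$, division by $p$ yields
$$s^{\mathcal E}=\tfrac12E\Big[\langle x+\ell',Q(x+\ell')\rangle-\operatorname{tr}Q\Sigma+\langle\ell'',Q\rangle\;\Big|\;Y\Big]. \tag{5.5}$$

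At $y=Y$, using $\kappa^2=2/m$, we have
$$\ell'=\frac1{\sqrt m}\sum_i\zeta_iw_i,\qquad\ell''=\frac1m\sum_i\big[(1-2\varepsilon_i^2)\,w_i\otimes w_i+(\varepsilon_i^2-1)\operatorname{diag}w_i\big].$$
Thus (5.5) is the asserted formula, with
$$G'=\frac1{2m}\sum_i\Big[(\zeta_i^2+1-2\varepsilon_i^2)\langle w_i,Qw_i\rangle+(\varepsilon_i^2-1)\int w_i(u)Q(u,u)\,du\Big].$$
Given $x$, these summands are independent and centered. By (5.2), $E(G')^2\le C(K/m)\log^2K=o(K)$.

For the last assertion, note that $w_i\le m\Omega$, where $\Omega=\exp(2\|X\|_\infty)$ has bounded moments of all orders. The first term of $G(U)$ has variance $\frac12\operatorname{tr}(U\Sigma U\Sigma)$. Given $x$, Jensen's inequality bounds the second moments of the other two by $\Omega\|Ux\|^2$ and $\Omega^2\operatorname{tr}U^2$. Finally, $E\|Ux\|^4\le3(\operatorname{tr}U\Sigma U)^2$, and Cauchy–Schwarz completes the proof. ∎

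### 5.4 Construction on a common probability space

Let $\bar w_i=\beta^{-1}\mathbf 1_{B_j}$ for $I_i\subset B_j$, and put $\xi=m^{-1/2}\sum_i\zeta_i\bar w_i$. On each block, $\xi$ equals $\kappa^{-1}(\overline{\varepsilon^2}-1)$, where the bar denotes a block average.

We write $U\preceq a$ if $\|U\|_{L^p}\le C_pa$ for every $p$ and all large $n$, uniformly in the location. Constants may now depend on the filters. With $\mathbf 1$ the indicator of $[A,K-A]$,
$$Q_0z=\tfrac12\big[\psi*(\mathbf 1\cdot(\chi*z))+\chi*(\mathbf 1\cdot(\psi*z))\big]. \tag{5.6}$$
Hence, if $\psi*z\preceq a$ and $\chi*z\preceq a$ pointwise, the suprema of $|Q_0z|$ and $|(Q_0z)'|$ over unit intervals are $\preceq a$. This applies with $a=1$ to $z=x$ and to $z=\xi$.

**Lemma 5.3.** $\operatorname{Var}\big(T(L)-T(x+\xi)\big)=o(K)$.

The mean of this difference may be much larger than $\sqrt K$ when $H$ is small. We shall never need it.

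**Proof.** On a block put $\delta=x-\bar x$ and $M=\overline{e^{\kappa\delta}\varepsilon^2}$, where $\varepsilon(u)=\varepsilon_i$ on $I_i$. Then $L=\bar x+\kappa^{-1}\log M$. We have
$$\sup|\delta|\preceq\beta^H,\quad M-\overline{\varepsilon^2}\preceq\kappa\beta^H,\quad\overline{\varepsilon^2}-1\preceq b^{-1/2}\asymp\kappa\beta^{-1/2},\quad M^{-1}\preceq1.$$
Expanding the logarithm shows that $R=L-x-\xi$ satisfies $R\preceq\beta^H+\kappa/\beta$, and hence $R\preceq\beta^H$.

Put $g=Q_0L$ and $\tilde g=Q_0R$. By (5.6), $g,g'\preceq1$ and $\tilde g\preceq\beta^H$, also as suprema over blocks. The differential of $T(L)-T(x+\xi)$ is
$$\langle g,dR\rangle+\langle\tilde g,d(x+\xi)\rangle.$$
We estimate the two terms of (2.3).

The derivative in $\varepsilon_i$ equals
$$\kappa\varepsilon_i\Big[\bar g\Big(M^{-1}m\int_{I_i}e^{\kappa\delta}-1\Big)+\bar{\tilde g}\Big]\preceq\kappa\,(b^{-1/2}+\beta^H).$$
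Since $n\kappa^2=2K$, the sum of the expected squares is $o(K)$.

The gradient in $x$ is $\tilde g+\varrho$, where on each block
$$\varrho=(\bar g-g)+\bar g\,(M^{-1}e^{\kappa\delta}\varepsilon^2-1).$$
The functions $\hat\psi^2f$ and $\hat\chi^2f$ are bounded, and $\tilde g$ has integral zero. So (5.6) gives $E\langle\tilde g,\Sigma\tilde g\rangle\le CK\beta^{2H}$.

The function $\varrho$ has integral zero on each block. Its primitive $\Pi$ therefore satisfies $\|\Pi\|\le\beta\|\varrho\|$ and $|\hat\varrho|=|\lambda\hat\Pi|$. Split the spectral integral at $|\lambda|=1/\beta$ and $|\lambda|=1/K$, and use $|\hat\Pi|^2\le K\|\Pi\|^2$ in the lowest range. This gives
$$\langle\varrho,\Sigma\varrho\rangle\le C\big(\beta^\gamma\|\varrho\|^2+K^{\gamma-2}\|\Pi\|^2\big).$$
Pointwise, $\varrho\preceq1$ and $\Pi\preceq\beta^2+\beta(\kappa+b^{-1/2})$, so $\Pi\preceq\kappa$. Consequently
$$E\langle\varrho,\Sigma\varrho\rangle\le C(\beta^\gamma K+K^{2H}\kappa^2)=o(K).$$
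The lemma follows from (2.3). ∎

**Proof of (ii) for $\mathcal E_n$.** Up to a constant, $G(Q_0)-T(x+\xi)$ equals
$$\frac1{\sqrt m}\sum_i\zeta_i\langle w_i-\bar w_i,Q_0x\rangle+\frac1{2m}\sum_{i\ne i'}\zeta_i\zeta_{i'}\big[\langle w_i,Q_0w_{i'}\rangle-\langle\bar w_i,Q_0\bar w_{i'}\rangle\big]-\frac1{2m}\sum_i(\zeta_i^2-1)\langle\bar w_i,Q_0\bar w_i\rangle.$$
The probability densities $w_i$ and $\bar w_i$ are supported in the same block. So the coefficients in the first sum are $\preceq\beta$. Those in the second are $O(\beta)$, and only $O(nm)$ of them are nonzero. Conditioning on $x$, we find that the second moment is $O(K\beta^2+K/m)=o(K)$.

Since $T(L)$ is a function of $Y$, Lemma 5.2 gives
$$\operatorname{Var}(s^{\mathcal E}-T(L))\le\operatorname{Var}\big(G(Q-Q_0)+G'+G(Q_0)-T(L)\big)\le C\|Q-Q_0\|_*^2+o(K),$$
where we also used Lemma 5.3. Now apply (5.3). ∎

**Proof of (iii).** The variables $u_j=b^{-1/2}\sum_{I_i\subset B_j}\zeta_i$ are independent and identically distributed, and $\xi=\beta^{-1/2}u_j$ on $B_j$. Let $u_j'$ be the standard normal quantile transform of $u_j$. The central limit theorem, with convergence of moments, gives $\epsilon=\|u_j-u_j'\|_{L^4}\to0$.

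Construct $W$ with increments $\beta^{1/2}u_j'$ over the blocks, filling in independent Brownian bridges. Use the same $x$ in both experiments. Let $\mathsf P$ denote block averaging, and put $\xi'=\mathsf P\dot W$. Then
$$T(x+\xi)-T(x+\xi')=\langle\xi-\xi',Q_0x\rangle+\tfrac12\langle\xi-\xi',Q_0(\xi+\xi')\rangle.$$
By independence across blocks, this has variance at most $C\epsilon^2(E\|Q_0x\|^2+\operatorname{tr}Q_0^2)=o(K)$. Also
$$\operatorname{Var}\big(T(x+\xi')-T(Z)\big)\le C\big(E\|(I-\mathsf P)Q_0x\|^2+\|Q_0-\mathsf PQ_0\mathsf P\|_{HS}^2\big)\le C\beta^2K.$$
Together with Lemma 5.3 this proves (iii). ∎

### 5.5 Proof of local equivalence

We prove Theorem 3.1, taking $K=K_n(\theta_n)$.

*Part (a).* In each direction $e\neq0$, the score $s^{\mathcal G}$ is a weighted sum of centered independent $\chi_1^2$ variables. The weights are $O(\log K)$ by (5.2), and the variance is asymptotic to $Ke^\top J(H)e$. Lyapunov's theorem and (5.1) give (a).

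*Part (b).* We may assume that $h_n\to h$. Put $\sigma^2=h^\top J(H)h$. In either experiment, let $p_t$ be the density under $\theta_n[th_n]$, and let $s_t=\partial_t\log p_t$ for $0\le t\le1$.

For any sequence $t_n\in[0,1]$, the sequence $(\theta_n[t_nh_n],K)$ is admissible with limit $(H,0)$. Apply Proposition 5.1 with filters for which $\int(d-qc)^2$ tends to zero slowly enough. We obtain statistics $T_n$, not depending on $t$, such that
$$\sup_t\operatorname{Var}_t(s_t-T_n)\to0,\qquad\sup_t|\operatorname{Var}_ts_t-\sigma^2|\to0.$$
Center them so that $E_0T_n=0$. Then $\partial_tE_tT_n=\operatorname{Cov}_t(T_n,s_t)\to\sigma^2$ uniformly in $t$. Since $E_ts_t=0$, it follows that
$$s_t=T_n-t\sigma^2+r_t,\qquad\sup_tE_tr_t^2\to0.$$

The function $\pi_t=p_t\exp(-tT_n+t^2\sigma^2/2)$ satisfies $\partial_t\pi_t=r_t\pi_t$. Hence, for every $M$,
$$E_0\Big[\Big|\frac{p_1}{p_0}e^{-T_n+\sigma^2/2}-1\Big|;\,|T_n|\le M\Big]\le e^{M+\sigma^2}\int_0^1E_t|r_t|\,dt\to0.$$
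Under $p_0$ the sequence $T_n$ is tight, and $T_n=s_0+o_P(1)=h_n^\top D_n+o_P(1)$. This proves (b).

*Part (c).* Let $h_n\to h$. By (a) and (b), $\Lambda_n^{\mathcal E}(h_n)-\Lambda_n^{\mathcal G}(h_n)\to0$ in probability. Both variables are nonnegative, have mean one, and converge in law to a variable with mean one. They are therefore uniformly integrable, and the convergence holds in $L^1$. As the sequence $h_n$ was arbitrary, (c) follows. ∎

## 6 Global approximation

### 6.1 A preliminary estimator

**Lemma 6.1.** *In each of $\mathcal E_n$ and $\mathcal G_n$ there is an estimator $\tilde\omega_n$ such that*
$$\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\Theta}P_\theta\Big(\sqrt{K_n(\theta)}\,|\tilde\omega_n-\omega(\theta)|>M\Big)=0.$$

**Proof.** We first locate the scale. Put $N=\lfloor n^{1/4}\rfloor$. For $0\le j<N$, let $\hat X_j$ be the logarithm of the average of the $\lfloor\sqrt n\rfloor$ values $Y_i^2$ following time $j/N$. In $\mathcal G_n$, use the average of $dZ$ over the same interval. In both cases
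$$\|\hat X_j-X_{j/N}\|_{L^2}\le C(n^{-H/2}+n^{-1/4})=o(N^{-H}).$$
The correlations of fractional Gaussian noise tend to zero uniformly on $\Theta$. Therefore
$$N^{2H-1}\sum_j(\hat X_j-\hat X_{j-1})^2\to\eta^2$$
in probability, uniformly on $\Theta$. Taking logarithms gives an estimator $\check H$ with $|\check H-H|\le C/\log n$, with probability tending to one uniformly.

Let $\hat K$ be the power of two nearest to $n^{1/(2\check H+1)}$. For a power of two $K$, define $H_K$ by $K=n^{1/(2H_K+1)}$, and consider the rectangle
$$\mathcal R_K=\{(H,\tau):|H-H_K|\le C_0/\log n,\ |\tau|\le C_0\}.$$
For a large constant $C_0$, the true parameter lies in $\mathcal R_{\hat K}$ with probability tending to one. It lies in $\mathcal R_K$ for only boundedly many $K$, and sequences taken from these rectangles are admissible. It thus suffices to construct the estimator for each such deterministic $K$.

Fix a nonzero filter $\psi$, and use the two pairs $(\psi,\psi)$ and $(\psi_2,\psi_2)$, where $\psi_2=\frac12\psi(\cdot/2)$. Let $\mathbf T$ be the vector of the two statistics $T(L)/K$, or $T(Z)/K$ in $\mathcal G_n$. Let $\mathbf m_n(H,\tau)$ be its exact mean.

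The derivatives of $\mathbf m_n$ are the covariances of $\mathbf T$ with the scores. By Proposition 5.1 and (5.1), they differ by $o(1)$, uniformly on $\mathcal R_K$, from those of
$$\mathbf m(H,\tau)=\frac{e^{\gamma\tau}}{4\pi}\Big(\int\hat\psi^2|\lambda|^{-\gamma}d\lambda\Big)\,(1,\,2^{2H}).$$
The map $\mathbf m$ has a smooth inverse, and $\mathcal R_K$ is convex. Hence, for large $n$ and some $c_0>0$,
$$|\mathbf m_n(\vartheta)-\mathbf m_n(\vartheta')|\ge c_0|\vartheta-\vartheta'|,\qquad\vartheta,\vartheta'\in\mathcal R_K.$$
Also $E|\mathbf T-\mathbf m_n|^2\le C/K$ at the true parameter. A minimizer of $|\mathbf T-\mathbf m_n(\cdot)|$ over $\mathcal R_K$ therefore has error $O_P(K^{-1/2})$. Adding $\log K$ to its second coordinate gives $\tilde\omega_n$. ∎

### 6.2 Proof of global equivalence

We prove Theorem 3.2. The sample splitting of [11] is not available, because the observations are dependent. Following an idea of Le Cam [13], we blur the preliminary estimator until it is nearly independent of the data.

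In each strip $j\le\omega_2<j+1$, take a square grid of mesh $e^{-j/2}$, and let *rounding* mean passing to a nearest point of the union of these grids. Rounding near $\omega(\theta)$ moves a point by $O(K_n(\theta)^{-1/2})$. A ball with radius of that order contains boundedly many grid points.

Fix a large $M$, and let $\Theta'$ be a compact neighborhood of $\Theta$ in $(0,1)\times(0,\infty)$. Apply Theorem 3.1 on $\Theta'$. For each grid point $\theta^*\in\Theta'$ it gives a kernel $\mathsf M_{\theta^*}$ from $\mathcal E_n$ to $\mathcal G_n$ whose error on $\{\theta^*[h]:|h|\le3M^3\}$ tends to zero, uniformly in $\theta^*$. At other grid points choose any kernel.

Given the data, put $\tilde K=\exp(\tilde\omega_{n,2})$ and draw
$$\omega^*\sim N(\tilde\omega_n,\ M^4\tilde K^{-1}I).$$
Round $\omega^*$ to a grid point $\theta^*$, and apply $\mathsf M_{\theta^*}$ to the data. This defines a kernel $\mathsf M$.

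Let $\theta$ be the true parameter and $K=K_n(\theta)$. On the event $\sqrt K|\tilde\omega_n-\omega(\theta)|\le M$, the conditional law of $\omega^*$ is within $C/M+o(1)$ in total variation of $N(\omega(\theta),M^4K^{-1}I)$. The latter law does not depend on the data. Under it, for large $n$ and outside an event of probability $C/M^2$, we have $\theta^*\in\Theta'$ and $\theta=\theta^*[h]$ with $|h|\le3M^3$. Therefore
$$\limsup_n\delta(\mathcal E_n,\mathcal G_n)\le2\limsup_n\sup_\theta P_\theta\big(\sqrt K|\tilde\omega_n-\omega(\theta)|>M\big)+C/M.$$
By Lemma 6.1, the right side tends to zero as $M\to\infty$. The same argument bounds $\delta(\mathcal G_n,\mathcal E_n)$. ∎

### 6.3 Proof of efficiency

Part (a) of Theorem 3.3 is the Hájek–Le Cam local asymptotic minimax theorem [14], applied to the expansion in Theorem 3.1(b).

For part (b), apply that expansion at $\theta_n$ and at $\theta_n[h_n]$, with $h_n$ bounded. The two sequences of laws are contiguous, and $K_n(\theta_n[h_n])/K_n(\theta_n)\to1$. The chain rule for likelihood ratios then gives
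$$D_n(\theta_n[h_n])=D_n(\theta_n)-J(H)h_n+o_P(1), \tag{6.1}$$
where $D_n(\theta)$ is the normalized score at $\theta$.

Round $\tilde\omega_n$ to a grid point $\tilde\theta=(\tilde H,\tilde\eta)$, and take Le Cam's one-step estimator
$$\hat\omega_n=\omega(\tilde\theta)+K_n(\tilde\theta)^{-1/2}J(\tilde H)^{-1}D_n(\tilde\theta).$$
Define it arbitrarily if the grid point lies outside the parameter space. By Lemma 6.1, with probability arbitrarily close to one, $\tilde\theta$ is one of boundedly many points $\theta_n[h_n]$ with $h_n$ bounded. Applying (6.1) to each of them gives
$$\sqrt{K_n(\theta_n)}\,\big(\hat\omega_n-\omega(\theta_n)\big)=J(H)^{-1}D_n(\theta_n)+o_P(1).$$
Theorem 3.1(a) completes the proof. ∎
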